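\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Metrics of prescribed negative curvature]{Existence criteria and pointwise estimates \\ for conformal metrics \\ of prescribed negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Gauss equation
$$
\Delta u=k\,e^{2u}
$$
in a plane domain, where $k\ge 0$ is locally H\"older continuous and $\log k$ is locally integrable. No symmetry or growth is assumed. We find a necessary and sufficient condition for solvability, and an exact formula for the largest solution. This gives a variational solution of the Berger--Nirenberg problem for negative curvature on every open Riemann surface.

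In the unit disc, under a local regularity condition on $k$, we prove that a solution exists if and only if the Bergman space with weight $(1-|z|)k$ is nontrivial, and we estimate the largest solution from both sides. This criterion was known when $k$ is the squared modulus of a holomorphic function. We also give explicit dyadic tests, which agree up to a logarithmic term.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper is concerned with the equation
\begin{equation}\label{eq}
\Delta u=k\,e^{2u}\quad\text{in }\Omega,\qquad u\in C^2(\Omega),
\end{equation}
where $\Omega\subset\C$ is a domain and $k\ge0$ is locally H\"older continuous. There is no boundary condition. The equation says that the metric $e^{2u}|dz|^2$ has Gaussian curvature $-k$. Deciding which functions are curvatures of conformal metrics on a given Riemann surface is known as the Berger--Nirenberg problem; see \cite{KR} for an account of the noncompact case.

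In the plane, there is no solution if $k\ge c|z|^{-2}$ near infinity \cite{Sa}, and there are solutions if $k=O(|z|^{-2-\ep})$ \cite{Ni}, \cite{Mc}. Finer results are found in \cite{CN}, \cite{CYZ}. For the unit disc $\D$ and other open surfaces, existence and nonexistence theorems were obtained in \cite{AM}, \cite{BK}, \cite{HT}, \cite{KY}. In $\D$, the condition
\begin{equation}\label{green}
\int_\D k(z)(1-|z|)\,dA(z)<\infty
\end{equation}
is sufficient but not necessary (see \cite{KR}); here $dA$ is area measure. Indeed, solvability is unchanged when $k$ is multiplied by $|f|^2$, where $f$ is any holomorphic function without zeros, so it is not decided by the size of $k$.

The closest earlier result is due to Kraus \cite{Kr}. She proved that if $k=|H|^2$, with $H\not\equiv0$ holomorphic in $\D$, then \eqref{eq} is solvable exactly when the zeros of $H$ form a zero set of the Bergman space with weight $1-|z|^2$. Her proof uses Liouville's representation of solutions by holomorphic maps, which is not available for other $k$. To our knowledge, no necessary and sufficient condition has been known for general $k>0$, either in the disc or in the plane.

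We give such a condition under the following assumption:
\begin{equation}\label{H}
\begin{gathered}
\text{$\Omega$ is exhausted by smooth bounded domains $\Omega_j\Subset\Omega_{j+1}$}\\
\text{such that $\log k$ is integrable near each $\partial\Omega_j$.}
\end{gathered}
\end{equation}
This holds whenever $\log k\in L^1_{\rm loc}(\Omega)$, and in particular for every $k>0$. Coefficients which vanish so much that \eqref{H} fails are not treated here.

For $a\in\Omega$, let $\mathcal J_a(\Omega)$ be the class of nonnegative integrable functions $V$, compactly supported in $\Omega$, such that
$$
\sigma=\Delta V+\delta_a
$$
is a nonnegative function in $L^2$. Thus $V$ is the potential of a Jensen measure $\sigma\,dA$ for the point $a$. This class does not depend on $k$. We set
\begin{equation}\label{Edef}
\cE(V)=\int_{\{\sigma>0\}}\sigma\log\frac{\sigma}{2e\,k\,V}\,dA,
\qquad
\E k(a)=\inf_{V\in\mathcal J_a(\Omega)}\cE(V).
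\end{equation}
The integrand is at least $-2kV$, so $\cE(V)\in(-\infty,+\infty]$.

\begin{theorem}\label{thm1}
Suppose that \eqref{H} holds. Then \eqref{eq} has a solution if and only if $\E k(a)>-\infty$ for some $a\in\Omega$. In this case $\E k$ is finite everywhere, and
$$
U=\tfrac12\,\E k
$$
is the largest solution of \eqref{eq}.
\end{theorem}

Hence the negative curvature functions are described by the inequalities
$$
\int\sigma\log k\,dA\le\int\sigma\log\frac{\sigma}{V}\,dA+C,\qquad V\in\mathcal J_a(\Omega),
$$
which are linear in $\log k$. The theorem applies to any open Riemann surface through its universal cover (Remark~\ref{surfaces}).

In the disc there is a criterion in terms of a single weighted integral, provided $k$ is not too concentrated locally. Let $B_z=B(z,\frac12(1-|z|))$, and denote by $\langle\cdot\rangle_B$ the mean over $B$ with respect to area. We assume that
\begin{equation}\label{R}
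k=e^v w\ \text{ a.e.},\qquad
\langle w^p\rangle_{B_z}^{1/p}\le M\exp\langle\log w\rangle_{B_z}\quad(z\in\D),
\end{equation}
where $v\not\equiv-\infty$ is subharmonic, $\log w\in L^1_{\rm loc}(\D)$, and $p>1$, $M\ge1$ are constants. For instance, $e^v$ may be $|H|^q$ with any holomorphic $H\not\equiv0$ and $q>0$, and $w$ may be any positive function with $\sup_{B_z}w\le M\inf_{B_z}w$. Let
$g(a,z)=\frac1{2\pi}\log\bigl|\frac{1-\bar az}{z-a}\bigr|$ be the Green function of $\D$, and put
\begin{equation}\label{Kdef}
\K k(a)=\inf\Bigl\{\int_\D g(a,\cdot)\,|f|^2k\,dA:\ f\text{ holomorphic in }\D,\ |f(a)|=1\Bigr\}.
\end{equation}

\begin{theorem}\label{thm2}
Let $\Omega=\D$, and suppose that \eqref{R} holds. The following statements are equivalent.
\begin{enumerate}
\item[(i)] Equation \eqref{eq} has a solution.
\item[(ii)] There is a holomorphic function $f\not\equiv0$ in $\D$ such that
\begin{equation}\label{berg}
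\int_\D|f(z)|^2\,k(z)\,(1-|z|)\,dA(z)<\infty.
\end{equation}
\item[(iii)] Some holomorphic function without zeros satisfies \eqref{berg}.
\end{enumerate}
When they hold, the largest solution $U$ satisfies
\begin{equation}\label{twosided}
\frac{1}{2e\,\K k}\le e^{2U}\le\frac{C}{\K k}\quad\text{in }\D,\qquad C=C(p,M).
\end{equation}
\end{theorem}

The theorem of Kraus is the case $e^v=|H|^2$, $w=1$. Corollary~\ref{zeros} extends it to all the standard Bergman spaces. Without \eqref{R}, the implication (i)$\Rightarrow$(ii) fails even for smooth positive radial $k$.

Our third result tests solvability by local averages of $k$ alone. For a dyadic arc $I$ of the unit circle $\T$, let $|I|$ be its length, normalized by $|\T|=1$, and let $\xi_I$ be its midpoint. We write
$$
z_I=(1-|I|)\,\xi_I,\qquad k_I=\int_{B_{z_I}}k\,dA,\qquad \ell(I)=\log\frac{e}{|I|}.
$$
Below, $\cP$ ranges over the finite partitions of $\T$ into dyadic arcs, and $\Ent(\cP)=\sum_{I\in\cP}|I|\,\ell(I)\ge1$.

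\begin{theorem}\label{thm3}
Let $\Omega=\D$, and suppose that \eqref{R} holds with $v=0$. If \eqref{eq} has a solution $u$, then for all $\cP$,
\begin{equation}\label{nec}
\sum_{I\in\cP}|I|\log k_I\le C\bigl(1+\log\Ent(\cP)\bigr)-2u(0),\qquad C=C(p,M).
\end{equation}
Conversely, \eqref{eq} has a solution if, for some $\beta>1$,
\begin{equation}\label{suf}
\sup_{\cP}\sum_{I\in\cP}|I|\log\bigl(k_I\,\ell(I)^\beta\bigr)<\infty.
\end{equation}
\end{theorem}

By Jensen's inequality,
\begin{equation}\label{jensen}
\sum_{I\in\cP}|I|\log\ell(I)\le\log\Ent(\cP),
\end{equation}
so the gap between the two tests is at most a multiple of $\log\Ent(\cP)$. The value $\beta=1$ is not admissible.

Several ideas in the proofs are borrowed. Theorem~\ref{thm1} is a duality statement, in the spirit of the criterion of Baras and Pierre \cite{BP} for equations with a convex source. Jensen measures have been used in a related way for zero sets by Khabibullin \cite{Kh}. The potential $Q$ of Section~\ref{potentials}, and the splitting of a subharmonic function associated with it, come from Luecking's work on zero sequences \cite{Lu}. We estimate $Q$ by Hedberg's truncation argument \cite{He}, followed by the device used in Uchiyama's lemma on bounded subharmonic functions. Theorem~\ref{thm3} is modelled on the density theorems of Korenblum \cite{Ko} and Seip \cite{Se}.

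Section~\ref{potentials} contains the potential estimates in the disc. In Section~\ref{solutions} we bound solutions from above and construct the largest one. The three theorems are proved in Section~\ref{proofs}. Section~\ref{radial} deals with radial coefficients and ends with a counterexample to Theorem~\ref{thm2} in the absence of \eqref{R}.

\section{Local regularity and potential estimates}\label{potentials}

For $z,\zeta\in\D$, let $\rho(z,\zeta)=|z-\zeta|/|1-\bar\zeta z|$, and let $d(z,\zeta)$ be the hyperbolic distance. Put $D_z=\{\rho(z,\cdot)<\frac12\}$ and $d\tau=(1-|\zeta|^2)^{-2}dA(\zeta)$. Then
\begin{equation}\label{incl}
\{\rho(z,\cdot)<\tfrac15\}\subset B_z\subset D_z.
\end{equation}
As $\zeta$ ranges over $D_z$, the quantities $1-|\zeta|$ and $|1-\bar\zeta b|$, $b\in\D$, vary by at most an absolute factor. For measurable $m\ge0$ we use the M\"obius invariant norm
$$
\|m\|_*=\sup_{z\in\D}\Bigl(\int_{D_z}m^p\,d\tau\Bigr)^{1/p}.
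$$
If $\Phi>0$ varies by at most a fixed factor on every $D_z$, then
\begin{equation}\label{average}
\int_\D\Phi\,m\,dA\le C\,\|m\|_*\int_\D\Phi\,dA.
\end{equation}
Indeed, $\tau(D_z)$ does not depend on $z$. By Fubini's theorem the left side is therefore a constant multiple of $\int_\D\bigl(\int_{D_z}\Phi m\,dA\bigr)d\tau(z)$, and the inner integral is at most $C\|m\|_*\Phi(z)(1-|z|^2)^2$.

\begin{lemma}\label{weights}
Let $w$ be as in \eqref{R}, and let $w_*(z)=\exp\langle\log w\rangle_{B_z}$. Then, with $C=C(p,M)$,
$$
|\log w_*(z)-\log w_*(\zeta)|\le C\bigl(1+d(z,\zeta)\bigr),\qquad \|w/w_*\|_*\le C.
$$
\end{lemma}

\begin{proof}
The function $\log(w/w_*(z))$ has mean zero on $B_z$. Its positive part has mean at most $M$, since $\log^+x\le x$. Hence
$$
\bigl\langle|\log w-\log w_*(z)|\bigr\rangle_{B_z}\le2M.
$$
If $\zeta\in B_z$, the area of $B_z\cap B_\zeta$ is comparable to that of either disc. The mean of $\log w$ over this intersection is then within $CM$ of both $\log w_*(z)$ and $\log w_*(\zeta)$. The first estimate follows from \eqref{incl} by chaining along a geodesic. Together with \eqref{R} it gives $\langle(w/w_*)^p\rangle_{B_z}\le C$. The second estimate follows because, by \eqref{incl}, each $D_z$ is covered by a bounded number of discs $B_\zeta$.
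\end{proof}

\begin{lemma}\label{potential}
Let $m\ge0$ satisfy $\|m\|_*\le N$, and let
\begin{equation}\label{Qdef}
Q(z)=\frac{|z|^2}{4\pi}\int_\D\frac{m(\zeta)}{|1-\bar\zeta z|^2}\,dA(\zeta).
\end{equation}
Then
\begin{equation}\label{Qint}
\int_\D g(0,\cdot)\,e^{-2Q}\,m\,d\tau\le C(p,N).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{average}, $m\in L^1(\D)$, so $Q$ is smooth. The derivative of $z/(1-\bar\zeta z)$ is $(1-\bar\zeta z)^{-2}$. Writing $t=|1-\bar\zeta z|$, we obtain
\begin{equation}\label{lapQ}
\Delta Q(z)=\frac1\pi\int_\D\frac{m(\zeta)}{t^4}\,dA(\zeta),\qquad
|\nabla Q(z)|\le\frac1{2\pi}\int_\D\frac{m(\zeta)}{t^3}\,dA(\zeta).
\end{equation}
Since $t\ge|z-\zeta|$, inequality \eqref{average} gives, for every $R>0$,
\begin{equation}\label{tail}
\int_\D\frac{m(\zeta)\,dA(\zeta)}{\max(t,R)^3}
\le CN\int_\C\frac{dA(\zeta)}{\max(|z-\zeta|,R)^3}\le\frac{CN}{R}.
\end{equation}
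Taking $R=1-|z|\le t$, we get
\begin{equation}\label{lipQ}
|\nabla Q(z)|\le\frac{CN}{1-|z|}.
\end{equation}
For general $R$ we use $t^{-3}\le R\,t^{-4}+\max(t,R)^{-3}$. By \eqref{lapQ} and \eqref{tail}, this yields $|\nabla Q|\le R\,\Delta Q+CN/R$. Minimizing over $R$, we arrive at
\begin{equation}\label{riccati}
|\nabla Q|^2\le b\,\Delta Q,\qquad b=1+CN.
\end{equation}

Let $\delta=1/(2b)$ and $\chi=1-e^{-\delta Q}$. Since $Q\ge0$, we have $0\le\chi\le1$, and by \eqref{riccati},
$$
\Delta\chi=\delta e^{-\delta Q}\bigl(\Delta Q-\delta|\nabla Q|^2\bigr)\ge\frac\delta2\,e^{-2Q}\Delta Q.
$$
The Riesz representation of the bounded subharmonic function $\chi$ shows that $\int_\D g(0,\cdot)\Delta\chi\,dA\le1$. Hence, by \eqref{lapQ} and Fubini's theorem,
$$
\int_\D m(\zeta)\int_{B_\zeta}\frac{g(0,z)\,e^{-2Q(z)}}{|1-\bar\zeta z|^4}\,dA(z)\,dA(\zeta)\le4\pi b.
$$
For $z\in B_\zeta$ we have $g(0,z)\ge c(1-|\zeta|)$ and $|1-\bar\zeta z|\le C(1-|\zeta|)$, and $Q(z)\le Q(\zeta)+CN$ by \eqref{lipQ}. Consequently,
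$$
\int_\D(1-|\zeta|)\,e^{-2Q(\zeta)}\,m(\zeta)\,d\tau(\zeta)\le C(p,N).
$$
This bounds the part of \eqref{Qint} over $|\zeta|\ge\frac12$, where $g(0,\zeta)\le C(1-|\zeta|)$. The remaining part is at most $CN$ by H\"older's inequality.
\end{proof}

The next lemma takes the place of Liouville's representation.

\begin{lemma}\label{harmonic}
Let $u\in C^2(\D)$ be subharmonic, and suppose that the function $m=(1-|z|^2)^2\Delta u$ satisfies $\|m\|_*\le N$. Then for every $a\in\D$ there is a harmonic function $h$ in $\D$ such that $h(a)=u(a)$ and
$$
\int_\D g(a,\cdot)\,e^{2(h-u)}\,\Delta u\,dA\le C(p,N).
$$
\end{lemma}

\begin{proof}
The statement is M\"obius invariant, so we take $a=0$. Let
\begin{equation}\label{Ldef}
L(s)=\frac1{2\pi}\Bigl(\log\frac1s-\frac{1-s^2}{2}\Bigr)\quad(0<s<1),\qquad L(s)=0\quad(s\ge1).
\end{equation}
The function $L$ is positive on $(0,1)$ and comparable to $(1-s^2)^2$ on $[\frac12,1)$. Define
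$$
P(z)=\int_\D L(\rho(z,\zeta))\,m(\zeta)\,d\tau(\zeta).
$$
Using H\"older's inequality on $D_0$, and \eqref{average} with $\Phi=1$ outside $D_0$, we find that $P(0)\le CN$. By invariance, $0\le P\le CN$ throughout $\D$. The integral converges locally uniformly, so $P$ is continuous.

Since $L(\rho)=g+(\rho^2-1)/(4\pi)$, we have, in the sense of distributions,
$$
\Delta_zL(\rho(z,\zeta))=-\delta_\zeta+\frac1\pi\,\frac{(1-|\zeta|^2)^2}{|1-\bar\zeta z|^4}.
$$
Integrating against $m\,d\tau=\Delta u\,dA$ and using \eqref{lapQ}, we get $\Delta P=-\Delta u+\Delta Q$. Therefore
$$
h=u+P-P(0)-Q
$$
is harmonic. It satisfies $h(0)=u(0)$ and $h-u\le CN-Q$. It remains to apply Lemma~\ref{potential}.
\end{proof}

\section{Solutions of the Gauss equation}\label{solutions}

\subsection{Upper estimates}
For $s,t\ge0$, let
\begin{equation}\label{Psi}
\Psi(s,t)=\sup_{x\in\mathbb R}\,(sx-te^x).
\end{equation}
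Then $\Psi(s,t)=s\log\frac{s}{et}$ if $s,t>0$, while $\Psi(0,t)=0$, and $\Psi(s,0)=+\infty$ if $s>0$. Also $\Psi(s,t)\ge-t$. In this notation, $\cE(V)=\int\Psi(\sigma,2kV)\,dA$.

\begin{lemma}\label{upper}
If $u$ is a solution of \eqref{eq}, then $2u(a)\le\cE(V)$ for all $a\in\Omega$ and $V\in\mathcal J_a(\Omega)$.
\end{lemma}

\begin{proof}
Since $V$ has compact support, $\int V\Delta u\,dA=\int u\sigma\,dA-u(a)$. Thus
$$
2u(a)=\int\bigl(2u\,\sigma-2kVe^{2u}\bigr)\,dA\le\int\Psi(\sigma,2kV)\,dA.\qedhere
$$
\end{proof}

The simplest test function is $V_{a,r}(z)=L(|z-a|/r)$, where $B(a,r)\Subset\Omega$ and $L$ is given by \eqref{Ldef}. Since $L(1)=L'(1)=0$, its density $\sigma_{a,r}$ is the normalized indicator of $B(a,r)$. The function $\log L(|z|)$ is integrable in $\D$, so
\begin{equation}\label{disctest}
\cE(V_{a,r})=c_0-2\log r-\langle\log k\rangle_{B(a,r)}
\end{equation}
with an absolute constant $c_0$. By Lemma~\ref{upper}, solutions are locally uniformly bounded above in any open set where $\log k$ is integrable.

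\subsection{The largest solution}
By a subsolution we mean a continuous function $s\not\equiv-\infty$ with values in $[-\infty,\infty)$ which is of class $C^2$, and satisfies $\Delta s\ge ke^{2s}$, on the set where it is finite.

Let $\Omega_j$ be as in \eqref{H}. For $t\in\mathbb R$, let $u_{j,t}\in C^2(\overline{\Omega_j})$ solve \eqref{eq} in $\Omega_j$ with boundary value $t$. This solution exists by the usual monotone iteration and Schauder theory \cite{GT}. Indeed, the constant $t$ is a supersolution, and $t-e^{2t}G_jk$ is a subsolution, where $G_j$ is the Green operator of $\Omega_j$.

\begin{lemma}\label{maximal}
Suppose that \eqref{H} holds. Then the limit
$$
U=\lim_{j\to\infty}\,\lim_{t\to\infty}u_{j,t}
$$
exists, the inner limit being nondecreasing and the outer one nonincreasing. Either $U\equiv-\infty$, or $U$ is a solution of \eqref{eq}. Every subsolution in $\Omega$ is at most $U$.
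\end{lemma}

\begin{proof}
Let $s$ be a subsolution in $\Omega_j$, continuous on the closure, with $s\le t$ on $\partial\Omega_j$. On the open set $\{s>u_{j,t}\}$ the difference $s-u_{j,t}$ is subharmonic, and it vanishes on the boundary of this set. So the set is empty. In particular, $u_{j,t}$ is nondecreasing in $t$.

Every compact subset of $\Omega_j$ lies in a subdomain $D\Subset\Omega_j$ such that $\log k$ is integrable near $\partial D$. By \eqref{disctest} and Lemma~\ref{upper}, applied in $\Omega_j$, the functions $u_{j,t}$ are bounded above on $\partial D$ uniformly in $t$. Being subharmonic, they obey the same bound in $D$. By interior estimates, $U_j=\lim_tu_{j,t}$ is a solution in $\Omega_j$. The comparison above shows that $U_j$ majorizes every subsolution defined in $\Omega_{j+1}$. Hence $U_{j+1}\le U_j$, and $U$ majorizes every subsolution in $\Omega$.

On a fixed disc $B\Subset\Omega$, the functions $U_j$ with $j$ large are uniformly bounded above, and so $0\le\Delta U_j\le C$. They therefore differ from harmonic functions in $B$ by uniformly bounded terms. By Harnack's inequality and the connectedness of $\Omega$, either $U\equiv-\infty$, or the sequence $U_j$ is locally uniformly bounded. In the second case $U$ is a solution, by interior estimates.
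\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma~\ref{maximal}, it suffices to show that $\E k=2U$. The inequality $2U\le\E k$ is trivial if $U\equiv-\infty$, and otherwise follows from Lemma~\ref{upper}.

For the reverse inequality, fix $j$ and $a\in\Omega_j$. By \eqref{H} and \eqref{disctest}, there is $r>0$ such that $B(\xi,2r)\subset\Omega$ for all $\xi\in\partial\Omega_j$, and
$$
T=\sup_{\xi\in\partial\Omega_j}\cE(V_{\xi,r})<\infty.
$$
Let $t\ge T/2$, $u=u_{j,t}$ and $q=2ke^{2u}$. Let $W\ge0$ be the Green function of the linearized operator $-\Delta+q$ in $\Omega_j$ with pole at $a$, extended by zero. Then
$$
\Delta W=-\delta_a+qW+\nu,
$$
where $\nu=|\nabla W|\,ds$ is a finite measure on $\partial\Omega_j$. Since $\Delta u=q/2$, and $u=t$ on $\partial\Omega_j$, Green's formula gives
\begin{equation}\label{identity}
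2u(a)=\int_{\Omega_j}(2u-1)\,qW\,dA+2t\,\|\nu\|
=\int\Psi(qW,2kW)\,dA+2t\,\|\nu\|.
\end{equation}

We now spread the boundary mass $\nu$ over discs. The function
$$
V=W+\int V_{\xi,r}\,d\nu(\xi)
$$
belongs to $\mathcal J_a(\Omega)$, with density $\sigma=qW+\int\sigma_{\xi,r}\,d\nu(\xi)$. Since $\Psi$ is a supremum of linear functions,
$$
\Psi(\sigma,2kV)\le\Psi(qW,2kW)+\int\Psi(\sigma_{\xi,r},2kV_{\xi,r})\,d\nu(\xi).
$$
We integrate this over $\Omega$; Fubini's theorem applies because $\Psi(s,t)\ge-t$. By \eqref{identity},
$$
\E k(a)\le\cE(V)\le2u(a)+(T-2t)\|\nu\|\le2u_{j,t}(a).
$$
Letting $t\to\infty$ and then $j\to\infty$, we obtain $\E k(a)\le2U(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Condition \eqref{R} implies that $\log k\in L^1_{\rm loc}(\D)$, so Lemma~\ref{maximal} applies. Clearly (iii) implies (ii).

Assume (ii). The Green potential $G(z)=\int_\D g(z,\cdot)|f|^2k\,dA$ is finite, positive and of class $C^2$. For $\lambda>0$, let
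$$
s=\log|\lambda f|-\lambda^2G.
$$
Off the zeros of $f$ we have $\Delta s=|\lambda f|^2k\ge ke^{2s}$. Thus $s$ is a subsolution, and Lemma~\ref{maximal} gives (i), together with $U\ge s$. If $|f(a)|=1$, the choice $\lambda^2=1/(2G(a))$ yields
$$
e^{2U(a)}\ge\frac1{2e\,G(a)}.
$$
Since $g(a,z)\ge c(a)(1-|z|)$, every $f$ for which the integral in \eqref{Kdef} is finite satisfies \eqref{berg}. This proves the lower estimate in \eqref{twosided}.

Assume (i), so that $U$ is a solution. We apply Lemma~\ref{upper} and \eqref{disctest} to the disc $B_z$. Since $\langle v\rangle_{B_z}\ge v(z)$, this gives
\begin{equation}\label{KO}
e^{2U(z)+v(z)}\le\frac{C}{(1-|z|)^2\,w_*(z)}.
\end{equation}
Hence $m=(1-|z|^2)^2\Delta U\le Cw/w_*$ a.e., and $\|m\|_*\le C(p,M)$ by Lemma~\ref{weights}. Given $a\in\D$, let $h$ be the harmonic function provided by Lemma~\ref{harmonic} for $u=U$. Choose a holomorphic $f$ with $|f|=e^{h-U(a)}$. Then $f$ has no zeros, $|f(a)|=1$, and
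$$
\int_\D g(a,\cdot)|f|^2k\,dA=e^{-2U(a)}\int_\D g(a,\cdot)\,e^{2(h-U)}\Delta U\,dA\le C(p,M)\,e^{-2U(a)}.
$$
This proves (iii) and the upper estimate in \eqref{twosided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\psi(z)=-\log\bigl((1-|z|)^2w_*(z)\bigr)$. By \eqref{R} and Lemma~\ref{weights},
\begin{equation}\label{psi}
|\psi(z_I)+\log k_I|\le C,\qquad|\psi(z)-\psi(\zeta)|\le C\bigl(1+d(z,\zeta)\bigr).
\end{equation}

\emph{Necessity of \eqref{nec}.} By \eqref{KO}, every solution satisfies $2u\le\psi+C$. We will integrate this inequality over a curve which passes near the points $z_I$, $I\in\cP$, and whose harmonic measure is almost uniform.

Let $\ep>0$ be small, and let $\gamma=\min_{I\in\cP}|I|$. Define $\eta$ on $\T$ by
$$
\eta=\ep\gamma+\ep\,|I|\,\ell(I)^{-2}\,t^2(1-t)^2\quad\text{on }I\in\cP,
$$
where $t\in[0,1]$ is the relative position in $I$. Then $0<\eta\le2\ep|I|$ on $I$. The derivative $\eta'$ with respect to the angle vanishes at the endpoints of $I$. On a subarc of $I$ of normalized length at most $s\le1$, its oscillation is at most
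$$
C\ep\,\ell(I)^{-2}\min(1,s/|I|)\le C\ep\,\log^{-2}(e/s).
$$
Hence $\eta'$ has modulus of continuity $C\ep\log^{-2}(e/s)$ on all of $\T$, and $|\eta'|\le C\ep$. Let $F$ be the Herglotz integral of $\eta$, so that $\operatorname{Re}F=\eta$ on $\T$. Then $izF'$ is the Herglotz integral of $\eta'$. Since $\int_0^1\log^{-2}(e/s)\,\frac{ds}s<\infty$, we have $|zF'|\le C\ep$ in $\D$.

Write $z=e^{-y+i\theta}$, and let $Y=y-\operatorname{Re}F(z)$. Then $|Y_y-1|+|Y_\theta|\le C\ep$, and $Y=-\eta$ when $y=0$. If $\ep$ is below an absolute constant, the set $\{Y=0\}$ is a smooth closed curve $z(\theta)=e^{-y(\theta)+i\theta}$ with $\eta/2\le y(\theta)\le2\eta$. The function $Y/(2\pi)$ is the Green function, with pole at $0$, of the domain inside this curve. The harmonic measure at $0$ is therefore
\begin{equation}\label{hm}
d\omega=\Bigl(Y_y+\frac{Y_\theta^2}{Y_y}\Bigr)\frac{d\theta}{2\pi}=\bigl(1+O(\ep)\bigr)\frac{d\theta}{2\pi}.
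\end{equation}

For $e^{i\theta}\in I$ we have
$$
d(z(\theta),z_I)\le C\Bigl(1+\log\frac{|I|}{\eta}\Bigr)
\le C\Bigl(1+\log\frac{\ell(I)^2}{\ep\,t^2(1-t)^2}\Bigr).
$$
Let $\omega_I$ be the harmonic measure of the part of the curve over $I$. Since $u$ is subharmonic, \eqref{psi}, \eqref{hm} and \eqref{jensen} give
$$
2u(0)\le\int\psi\,d\omega+C\le\sum_{I\in\cP}\omega_I\,\psi(z_I)+C\Bigl(1+\log\frac1\ep+\log\Ent(\cP)\Bigr).
$$
Both $\omega_I$ and $|I|$ sum to one. Moreover, $|\omega_I-|I||\le C\ep|I|$ and $|\psi(z_I)-\psi(0)|\le C\ell(I)$. Replacing $\omega_I$ by $|I|$ thus changes the last sum by at most $C\ep\Ent(\cP)$. We take $\ep=c/\Ent(\cP)$ with a small absolute $c$, and \eqref{nec} follows from \eqref{psi}.

\emph{Sufficiency of \eqref{suf}.} Let
$$
\varphi(z)=\psi(z)-\beta\log\log\frac{e}{1-|z|}.
$$
This function satisfies the second estimate in \eqref{psi}, with a constant depending also on $\beta$. By \eqref{suf}, there is $C_0$ such that $\sum_{I\in\cP}|I|\varphi(z_I)\ge-C_0$ for all $\cP$. We claim that $\varphi$ has a harmonic minorant.

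Fix $n$, and denote by $I',I''$ the two halves of a dyadic arc $I$. Put $s_I=\varphi(z_I)$ if $|I|=2^{-n}$, and for larger arcs define
$$
s_I=\min\bigl\{\varphi(z_I),\tfrac12(s_{I'}+s_{I''})\bigr\}.
$$
Then $s_\T=\sum_{I\in\cP}|I|\varphi(z_I)$ for some $\cP$, so $s_\T\ge-C_0$. Next, set
$$
\mu_\T=s_\T,\qquad\mu_{I'}=\mu_I+\tfrac12(s_{I'}-s_{I''}),\qquad\mu_{I''}=\mu_I-\tfrac12(s_{I'}-s_{I''}).
$$
By induction, $\mu_I\le s_I\le\varphi(z_I)$. Let $\phi_n$ be the step function equal to $\mu_I$ on each dyadic arc $I$ of length $2^{-n}$. The mean of $\phi_n$ over an arbitrary dyadic arc $I$ is $\mu_{\hat I}\le\varphi(z_{\hat I})$, where $\hat I$ is the smallest dyadic arc containing $I$ with $|\hat I|\ge2^{-n}$.

Let $z\ne0$ and $\delta=1-|z|\ge2^{-n}$, and let $J$ be an arc centered at $z/|z|$. For a dyadic arc $I\subset J$ we have $|I|\le|\hat I|\le\max(|I|,\delta)$, and hence
$$
d(z_{\hat I},z)\le C\Bigl(1+\Bigl|\log\frac{|J|}{\delta}\Bigr|+\log\frac{|J|}{|I|}\Bigr).
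$$
The maximal dyadic arcs in $J$ cover $J$ up to a null set, and there are boundedly many of each length. Summing over them, we obtain
\begin{equation}\label{arcs}
\frac1{|J|}\int_J\phi_n\,\frac{d\theta}{2\pi}\le\varphi(z)+C\Bigl(1+\Bigl|\log\frac{|J|}{\delta}\Bigr|\Bigr).
\end{equation}

The Poisson kernel at $z$ is symmetric and decreasing about $z/|z|$. It is therefore an average of the normalized indicators of such arcs $J$, with respect to a probability measure $\lambda$. The kernel is at most $2/\delta$, which gives $\lambda\{|J|\le t\}\le2t/\delta$. Its mass outside the centered arc of length $t/2$ is at most $C\delta/t$, which gives $\lambda\{|J|\ge t\}\le C\delta/t$. Thus $\int|\log(|J|/\delta)|\,d\lambda\le C$. By \eqref{arcs}, the Poisson integral $h_n$ of $\phi_n$ satisfies
$$
h_n(z)\le\varphi(z)+C\quad\text{for }|z|\le1-2^{-n},\qquad h_n(0)=s_\T\ge-C_0.
$$
By Harnack's inequality, a subsequence converges to a harmonic function $h\le\varphi+C$. This proves the claim.

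Finally, by Lemma~\ref{weights} and \eqref{average},
$$
\int_\D e^h\,k\,(1-|z|)\,dA\le C\int_\D\frac{w}{w_*}\,\frac{dA}{(1-|z|)\log^\beta\frac{e}{1-|z|}}<\infty,
$$
since $\beta>1$. Hence \eqref{berg} holds with $|f|^2=e^h$, and Theorem~\ref{thm2} provides a solution.
\end{proof}

For $q>0$ and $\alpha>-1$, let $A^q_\alpha$ be the space of holomorphic functions $F$ in $\D$ with $\int_\D|F|^q(1-|z|^2)^\alpha\,dA<\infty$.

\begin{cor}\label{zeros}
Let $H\not\equiv0$ be holomorphic in $\D$. The equation
$$
\Delta u=|H|^q\,(1-|z|^2)^{\alpha-1}\,e^{2u}
$$
has a solution in $\D$ if and only if some $F\in A^q_\alpha$ has the same zeros as $H$, counting multiplicities.
\end{cor}

\begin{proof}
Condition \eqref{R} holds with $v=q\log|H|$ and $w=(1-|z|^2)^{\alpha-1}$. Apply the equivalence of (i) and (iii) in Theorem~\ref{thm2}, with $F=Hf^{2/q}$.
\end{proof}

\begin{rmk}\label{surfaces}
Let $k$ be given on an open Riemann surface $X$, with $\log k$ locally integrable. Lift it to the universal cover $\Omega$, which is $\D$ or $\C$. A conformal metric on $X$ with curvature $-k$ lifts to a solution of \eqref{eq}. Conversely, each deck transformation $\gamma$ acts on the set of solutions by $u\mapsto u\circ\gamma+\log|\gamma'|$. This action is an order-preserving bijection, so it fixes the largest solution $U$, and the metric $e^{2U}|dz|^2$ descends to $X$. Thus $-k$ is the curvature of a conformal metric on $X$ if and only if its lift satisfies the condition of Theorem~\ref{thm1}.

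A complete metric with this curvature exists if and only if the largest one is complete. In the setting of Theorem~\ref{thm2}, this means that \eqref{berg} holds for some $f\not\equiv0$ and the length element $(\K k)^{-1/2}|dz|$ is complete.
\end{rmk}

\section{Radial curvature functions}\label{radial}

Let $k=k(|z|)$ be radial in $\D$. The circular means of $|f|^2$ are nondecreasing for holomorphic $f$. Hence statement (ii) of Theorem~\ref{thm2} is equivalent to \eqref{green}, and the infimum defining $\K k(0)$ is attained at $f=1$. Theorem~\ref{thm2} takes the following form.

\begin{cor}\label{radcor}
Let $k$ be radial in $\D$ and satisfy \eqref{R}. Then \eqref{eq} has a solution if and only if $\int_0^1(1-r)\,k(r)\,dr<\infty$. In this case,
$$
\frac1{2e}\le e^{2U(0)}\int_0^1k(r)\,r\log\frac1r\,dr\le C(p,M).
$$
\end{cor}

In particular, there is no solution for
$$
k(z)=(1-|z|)^{-2}\Bigl(\log\frac{e}{1-|z|}\Bigr)^{-1}.
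$$
Here $k_I\,\ell(I)$ is bounded, so \eqref{suf} with $\beta=1$ is not sufficient.

We finish by showing that \eqref{R} cannot be dropped from Theorem~\ref{thm2} or Corollary~\ref{radcor}. Let $r_j=1-2^{-j}$. We construct smooth, bounded, radial subharmonic functions $u_j\ge0$ in $\D$, starting from $u_0=|z|^2$. Given $u_0,\dots,u_{j-1}$, put
$$
b_j=\sup_\D\,(u_0+\dots+u_{j-1}),\qquad N_j=2^{j+1}e^{2b_j+2},
$$
and choose $r_j'\in(r_j,r_{j+1})$ with $N_j\log(r_j'/r_j)\le2\pi$. Let $u_j$ be the radial function which vanishes for $|z|\le r_j$ and whose Laplacian is a smooth nonnegative radial bump of mass $N_j$, supported in the annulus $S_j=\{r_j<|z|<r_j'\}$. Then
$$
0\le u_j(z)\le\frac{N_j}{2\pi}\log^+\frac{|z|}{r_j},
$$
so $u_j$ is bounded, and $u_j\le1$ on $S_j$.

The sum $u=\sum_{j\ge0}u_j$ is locally finite. It solves \eqref{eq} with the smooth, positive, radial coefficient $k=e^{-2u}\Delta u$. On $S_j$ we have $u\le b_j+1$ and $1-|z|\ge2^{-j-1}$. Therefore
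$$
\int_{S_j}k\,(1-|z|)\,dA\ge2^{-j-1}e^{-2b_j-2}N_j=1\qquad(j\ge1).
$$
Thus \eqref{green} fails, and no holomorphic $f\not\equiv0$ satisfies \eqref{berg}, although \eqref{eq} is solvable. Theorem~\ref{thm1} still applies to this $k$.

\end{document}
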